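\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\op}{\operatorname{op}}

\title{Energy minimization on M-matrices by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how to find the distinguished configurations of chip-firing on an M-matrix $L$. Guzm\'an and Klivans proved that every equivalence class has a unique energy minimizer, which is $z$-superstable and dual to a critical configuration. We make their theorem effective: the minimizer is obtained by rounding the fixed point of an explicit contraction in the maximum norm.

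Combined with a recent algorithm for contractions, this computes the minimizer in time polynomial in the binary size of the input and the length of the burning script of $L$. In particular, reduced divisors of multigraphs can be computed, and the halting problem for Eulerian multigraphs decided, in polynomial time. The latter answers a question of Hujter, Kiss and T\'othm\'er\'esz. Independently of that algorithm, we prove that both problems are polynomial-time equivalent to simple stochastic games, and that a subpolynomial dependence on the script would contradict the exponential time hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Chip-firing has been studied as a model of sandpiles \cite{Dhar, gabe}, as a solitaire game on graphs \cite{BLS, BL}, and as the basis of a theory of divisors \cite{BN}. In each setting, much of the theory rests on a canonical choice of one configuration from every equivalence class. Baker and Shokrieh \cite{BS} described this choice on undirected graphs as the solution of an energy minimization problem. Guzm\'an and Klivans \cite{GK} did so for all M-matrices: each class has exactly one energy minimizer, the minimizers are the $z$-superstable configurations, and their duals are the critical configurations. The theory was later carried over to pairs of matrices in \cite{GK2} and \cite{Benton}.

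These theorems give no efficient way to find the minimizer. For undirected graphs, Tardos \cite{Tardos} bounded the length of a terminating game, and Baker and Shokrieh gave an algorithm for the minimizer. Bj\"orner and Lov\'asz \cite{BL} treated directed graphs. All of these bounds grow with the number of edges counted with multiplicity. They are therefore exponential in the size of a matrix written in binary.

The difficulty already appears in the halting problem, which asks whether a game without a sink terminates. Farrell and Levine \cite{FL} showed that this problem is NP-complete for directed multigraphs, and Best, Devillers, Jan\v{c}ar and O\v{s}\v{t}\'adal \cite{Best} recently did the same for simple directed graphs. For Eulerian multigraphs, Hujter, Kiss and T\'othm\'er\'esz placed it in $\mathrm{NP}\cap\mathrm{coNP}$ and asked for a polynomial algorithm \cite[Problem 22]{HKT}. To our knowledge the question has remained open, even for undirected multigraphs.

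There has been recent progress on two neighboring problems. The first is the rotor-routing problem ARRIVAL. Haslebacher \cite{Has} reduced it to a contraction in the $1$-norm by interpolating, discounting and rounding, and Fan and Kim \cite{FK} solved it in polynomial time. Our construction follows the same outline as Haslebacher's, but the norm, the interpolation and the rounding argument are different. The second is the approximation of fixed points of contractions in the maximum norm. Soleymani and Farina \cite{SF} gave a quasipolynomial algorithm, and Fearnley \cite{Fe} presents a polynomial one which he credits to OpenAI.

We strengthen the theorem of Guzm\'an and Klivans as follows. Let $s(L)$ be the smallest coordinate sum of a positive integer vector $\sigma$ with $L\sigma\ge0$. It equals the number of states when $L$ has non-negative row sums, as it does for undirected and Eulerian graphs. We show that the minimizer can be read off from the fixed point of an explicit contraction in $s(L)$ variables (Lemma~\ref{unfold} and Theorem~\ref{fixed}). Hence, \emph{for every M-matrix, the energy-minimizing, $z$-superstable and critical configurations of a given class can be computed in time polynomial in $s(L)$ and the binary size of the input} (Theorem~\ref{main} and Corollary~\ref{crit}). This settles the halting problem for Eulerian multigraphs (Theorem~\ref{halt}).

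The result is sharp in two respects. Under the exponential time hypothesis, some power of $s(L)$ must appear in the running time (Theorem~\ref{eth}). Moreover, the case of non-negative row sums, and even that of undirected multigraphs, is polynomial-time equivalent to solving simple stochastic games (Theorems~\ref{hard} and~\ref{equiv}).

The running times in Theorem~\ref{main}, Corollary~\ref{crit} and Theorem~\ref{halt} use the theorem of the preprint \cite{Fe} as a black box. None of our other results depends on it, and with \cite{SF} in its place those three bounds become quasipolynomial.

\section{M-matrices and scripts}

A square matrix is a \emph{Z-matrix} if its off-diagonal entries are non-positive. By an \emph{M-matrix} we mean an invertible integer Z-matrix $L$ with $L^{-1}\ge0$. Equivalently, $L$ is an integer Z-matrix such that all entries of $Lx$ are positive for some real $x\ge0$. Its determinant and diagonal entries are then positive. Inequalities, maxima and floors of vectors are taken coordinatewise, and $\one$ is the all-ones vector. The \emph{size} of an input is its length with all numbers written in binary.

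We use the conventions of \cite{GK}. A configuration is a vector $f\in\bZ^n$. Firing state $i$ subtracts $Le_i$, and is legal if $f_i\ge L_{ii}$. Put $D^L_i=L_{ii}-1$, so that $f$ is stable when $f\le D^L$. We write $f\sim g$ if $f-g\in L\bZ^n$. A configuration $f\ge0$ is \emph{$z$-superstable} if no non-zero integer vector $z\ge0$ has $f-Lz\ge0$. A stable configuration is \emph{critical} if legal firings lead to it from a configuration in which every state can fire.

\begin{theorem}[\cite{GK}]\label{GK}
Let $L$ be an M-matrix. Among the non-negative configurations $g$ of an equivalence class, exactly one minimizes $E(g)=\|L^{-1}g\|_2^2$, and it is the only $z$-superstable configuration of the class. A configuration $c$ is critical if and only if $D^L-c$ is $z$-superstable.
\end{theorem}

It will be convenient to work with firing vectors and to allow an upper bound on them. For $f,u\in\bZ^n$ let
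\[
F(L,f,u)=\{z\in\bZ^n : Lz\le f,\ z\le u\}.
\]
The first lemma is a standard property of Z-matrices; compare \cite{CV} and \cite[Section 3]{GK}.

\begin{lemma}\label{greatest}
Let $L$ be an M-matrix. The set $F(L,f,u)$ is closed under maxima and has a greatest element $z(L,f,u)$. An integer $B\ge1$ bounding $\|u\|_\infty$ and $\|z(L,f,u)\|_\infty$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $z,z'\in F(L,f,u)$ and $w=\max(z,z')$. If $w_i=z_i$, then $(Lw)_i\le(Lz)_i\le f_i$ because $L$ is a Z-matrix, and similarly if $w_i=z'_i$. So $w\in F(L,f,u)$.

The vector $p=\det(L)L^{-1}\one$ is integral, with $p\ge\one$ and $Lp\ge\one$. For $t=\max(1,\|f\|_\infty,\|u\|_\infty)$ we have $-tp\in F(L,f,u)$. The maximum of the finitely many elements between $-tp$ and $u$ is the greatest element, and we may take $B=t\|p\|_\infty$.
\end{proof}

Since $Lz\le f$ implies $z\le L^{-1}f$, the vector $z(L,f):=z(L,f,\lfloor L^{-1}f\rfloor)$ is the greatest integer solution of $Lz\le f$. By maximality,
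\begin{equation}\label{minimizer}
f-L\,z(L,f)
\end{equation}
is $z$-superstable. It is therefore the energy minimizer equivalent to $f$. Conversely, the minimizer determines $z(L,f)$ through a linear system.

\begin{definition}
A \emph{script} for $L$ is an integer vector $\sigma\ge\one$ with $L\sigma\ge0$. The \emph{script length} $s(L)$ is the minimum of $\sum_i\sigma_i$ over all scripts.
\end{definition}

The vector $p$ above is a script. The shortest one is found by the procedure of Speer \cite{Speer}: start from $\sigma=\one$, and increase $\sigma_i$ by one whenever $(L\sigma)_i<0$. If $\tau$ is a script with $\sigma\le\tau$ and $\sigma_i=\tau_i$, then $(L\sigma)_i\ge(L\tau)_i\ge0$. So the procedure stays below every script, and it stops after $s(L)-n$ steps.

The next lemma reduces every M-matrix to one with non-negative row sums. It is in the spirit of the expansion of a synchronous dataflow graph into a homogeneous one \cite{SB}. Given a script $\sigma$, replace state $i$ by states $(i,k)$ for $0\le k<\sigma_i$, and define
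\[
\tilde L_{(i,k),(j,l)}=
\begin{cases}
\sigma_iL_{ii} & (j,l)=(i,k),\\
L_{ij} & j\ne i,\\
0 & \text{otherwise},
\end{cases}
\qquad
\tilde f_{(i,k)}=f_i+kL_{ii},
\qquad
\tilde u_{(i,k)}=\Big\lfloor\frac{u_i+k}{\sigma_i}\Big\rfloor .
\]

\begin{lemma}\label{unfold}
The matrix $\tilde L$ is an M-matrix with non-negative row sums, and
\[
z(L,f,u)_i=\sum_{k=0}^{\sigma_i-1} z(\tilde L,\tilde f,\tilde u)_{(i,k)} .
\]
\end{lemma}

\begin{proof}
Clearly $\tilde L$ is a Z-matrix, and row $(i,k)$ has sum $(L\sigma)_i\ge0$. The positive vector $\tilde p_{(i,k)}=p_i/\sigma_i$ satisfies $(\tilde L\tilde p)_{(i,k)}=(Lp)_i>0$. So $\tilde L$ is an M-matrix.

The map $y\mapsto z$ given by $z_i=\sum_k y_{(i,k)}$ preserves order. It is thus enough to show that it sends $F(\tilde L,\tilde f,\tilde u)$ onto $F(L,f,u)$. Put
\[
t_i=\frac{1}{L_{ii}}\Big(f_i-\sum_{j\ne i}L_{ij}z_j\Big).
\]
Row $i$ of $Lz\le f$ says that $z_i\le t_i$. Row $(i,k)$ of $\tilde Ly\le\tilde f$ says that $y_{(i,k)}\le(t_i+k)/\sigma_i$. Recall Hermite's identity $\sum_{k=0}^{\sigma_i-1}\lfloor (t+k)/\sigma_i\rfloor=\lfloor t\rfloor$. If $y\in F(\tilde L,\tilde f,\tilde u)$, the identity gives $z_i\le t_i$ and $z_i\le u_i$. If $z\in F(L,f,u)$, then $y_{(i,k)}=\lfloor(z_i+k)/\sigma_i\rfloor$ is a preimage of $z$ in $F(\tilde L,\tilde f,\tilde u)$.
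\end{proof}

\begin{example}
The matrix $L$ below is used in \cite{GK} to show that firing sets of states is not enough to reach the minimizer. Its shortest script is $(2,1)$, and
\[
L=\begin{pmatrix}3&-4\\-1&2\end{pmatrix},\qquad
\tilde L=\begin{pmatrix}6&0&-4\\0&6&-4\\-1&-1&2\end{pmatrix}.
\]
For $f=(2,0)$ we get $\tilde f=(2,5,0)$. The firing vector $(1,1,1)$ for $\tilde L$ yields $z(L,f)=(2,1)$, and the minimizer is $(0,0)$.
\end{example}

\section{Energy Minimization}\label{sec:energy}

In this section we express $z(L,f,u)$ through a fixed point. One cannot simply drop the integrality constraint and round.

\begin{example}
For an integer $W\ge1$ let
\[
L=\begin{pmatrix}W+1&-W\\-W&W+1\end{pmatrix},\qquad f=\begin{pmatrix}0\\W\end{pmatrix}.
\]
Let $z\ge0$ be an integer solution of $Lz\le f$. The second row forces $z_2\le z_1$, and the first then forces $z_1=0$. Hence $z(L,f)=0$. On the other hand, both coordinates of the greatest real solution $L^{-1}f$ are within $1$ of $W/2$.
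\end{example}

Through Theorem~\ref{fixed}, we assume that $L$ is an $n\times n$ M-matrix with non-negative row sums. Fix $f$ and $u$, write $z^*=z(L,f,u)$, and let $B$ be as in Lemma~\ref{greatest}. Add an index $0$ for the sink, and give every vector the coordinate $x_0=0$. For $1\le i\le n$ put $a_{i0}=\sum_jL_{ij}$, $a_{ii}=0$, and $a_{ij}=-L_{ij}$ for all other $j$. Then $a_{ij}\ge0$ and $\sum_{j=0}^n a_{ij}=L_{ii}$, and
\begin{equation}\label{diff}
(f-Lz)_i=f_i+\sum_{j=0}^n a_{ij}(z_j-z_i).
\end{equation}

We extend \eqref{diff} to real vectors by passing each difference through a staircase. Let $\kappa=4n$. For $K\subseteq\bZ$ define
\[
\rho_K(t)=
\begin{cases}
\max\{k,\ k+1+\kappa(t-k-1)\} & \text{if } k=\lfloor t\rfloor\in K,\\
t & \text{otherwise.}
\end{cases}
\]
This function is non-decreasing and $\kappa$-Lipschitz, and it fixes every integer. For $k\in K$ it is equal to $k$ on $[k,k+1-1/\kappa]$. The main theorem needs only $K=\bZ$; finite sets are used in the appendix.

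Given a family of sets $K_{ij}\subseteq\bZ$, write $\rho_{ij}=\rho_{K_{ij}}$. Let $\varepsilon=1/(4B\kappa\max_iL_{ii})$, and for $x\in\bR^n$ define
\begin{align*}
\Phi_i(x)&=f_i+\sum_{j=0}^n a_{ij}\,\rho_{ij}(x_j-x_i),\\
T_i(x)&=\min\Big\{u_i,\ x_i+\frac{\Phi_i(x)}{\kappa L_{ii}}\Big\},\\
G(x)&=(1-\varepsilon)T(x)+\varepsilon B\one .
\end{align*}
We need two lemmas about this map.

\begin{lemma}\label{contract}
The map $G$ preserves order, and $\|G(x)-G(x')\|_\infty\le(1-\varepsilon)\|x-x'\|_\infty$. Its unique fixed point $x$ satisfies $z^*\le x\le B\one$ and
\begin{equation}\label{near}
\Phi_i(x)\ge-\frac12,\qquad x_i\le u_i+\frac1{2\kappa}\qquad(1\le i\le n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_{ij}(\alpha,\beta)=\alpha+\rho_{ij}(\beta-\alpha)/\kappa$. Since $\rho_{ij}$ is non-decreasing and $\kappa$-Lipschitz, $\psi_{ij}$ is non-decreasing in both arguments. Also $\psi_{ij}(\alpha+c,\beta+c)=\psi_{ij}(\alpha,\beta)+c$. Together these facts make $\psi_{ij}$ $1$-Lipschitz in the maximum norm. The first two claims now follow from
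\begin{equation}\label{convex}
x_i+\frac{\Phi_i(x)}{\kappa L_{ii}}=\frac{f_i}{\kappa L_{ii}}+\sum_{j=0}^n\frac{a_{ij}}{L_{ii}}\,\psi_{ij}(x_i,x_j),
\end{equation}
in which the sum is a convex combination. By Banach's theorem $G$ has a unique fixed point $x$.

By \eqref{diff}, $\Phi(z^*)=f-Lz^*\ge0$. Hence $T(z^*)\ge z^*$ and $G(z^*)\ge z^*$. The iterates of $z^*$ under $G$ increase to $x$, so $x\ge z^*$. It follows that
\[
-B\one\le z^*\le T(z^*)\le T(x)\le u\le B\one .
\]
Therefore $x\le B\one$, and
\[
x_i-T_i(x)=\varepsilon\big(B-T_i(x)\big)\le2\varepsilon B\le\frac1{2\kappa L_{ii}} .
\]
Comparing with each of the two terms in the definition of $T_i$ gives \eqref{near}.
\end{proof}

\begin{lemma}\label{gap}
Let $x$ be the fixed point of $G$, and put $k_{ij}=z^*_j-z^*_i$. If some coordinate of $x-z^*$ is at least $1/4$, then there is a pair $(i,j)$ with $a_{ij}>0$ and
\[
\lfloor x_j-x_i\rfloor\in\{k_{ij}-1,\ k_{ij}\}\setminus K_{ij}.
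\]
\end{lemma}

\begin{proof}
Suppose there is no such pair. Let $y=x-z^*\ge0$, and list $y_0=0,y_1,\dots,y_n$ in decreasing order. The $n$ consecutive gaps add up to at least $1/4=n/\kappa$, so one of them is at least $1/\kappa$. Let $A$ be the set of indices listed before the first such gap. Then $A$ is non-empty, $0\notin A$, and for $i\in A$ we have
\[
y_j-y_i<\frac14\quad(j\in A),\qquad\qquad y_j-y_i\le-\frac1\kappa\quad(j\notin A).
\]
Let $z=z^*+\sum_{i\in A}e_i$. We show that $z\in F(L,f,u)$, which contradicts the maximality of $z^*$.

Fix $i\in A$ and $j$ with $a_{ij}>0$, and let $t=x_j-x_i=k_{ij}+y_j-y_i$. We claim that
\begin{equation}\label{edge}
\rho_{ij}(t)\le z_j-z_i .
\end{equation}
If $t\le z_j-z_i$, this holds because $\rho_{ij}$ is non-decreasing and fixes integers. So assume $t>z_j-z_i$.

If $j\in A$, then $z_j-z_i=k_{ij}$ and $k_{ij}<t<k_{ij}+1/4$. Thus $\lfloor t\rfloor=k_{ij}$, which lies in $K_{ij}$ by our supposition. Since $1/4\le1-1/\kappa$, we get $\rho_{ij}(t)=k_{ij}$.

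If $j\notin A$, then $z_j-z_i=k_{ij}-1$ and $k_{ij}-1<t\le k_{ij}-1/\kappa$. Thus $\lfloor t\rfloor=k_{ij}-1$, which again lies in $K_{ij}$, and $\rho_{ij}(t)=k_{ij}-1$. This proves \eqref{edge}.

By \eqref{diff}, \eqref{edge} and \eqref{near}, we have $(f-Lz)_i\ge\Phi_i(x)\ge-1/2$ for $i\in A$. The left side is an integer, so it is non-negative. Moreover $y_i\ge1/\kappa$, because $0\notin A$. Hence $z^*_i\le x_i-1/\kappa<u_i$ by \eqref{near}, and so $z_i\le u_i$.

Finally, for a state $i\notin A$ we have $z_i=z^*_i\le u_i$, and $(Lz)_i\le(Lz^*)_i\le f_i$ because $L$ is a Z-matrix.
\end{proof}

\begin{theorem}\label{fixed}
Let $L$ be an M-matrix with non-negative row sums, and take $K_{ij}=\bZ$ for all $i,j$. The fixed point $x$ of $G$ satisfies
\[
0\le x_i-z(L,f,u)_i<\frac14\qquad(1\le i\le n).
\]
In particular, for $u=\lfloor L^{-1}f\rfloor$, the energy minimizer equivalent to $f$ is $f-L\lfloor x\rfloor$.
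\end{theorem}

\begin{proof}
The lower bound is part of Lemma~\ref{contract}. The upper bound follows from Lemma~\ref{gap}, whose conclusion is impossible when every $K_{ij}$ is $\bZ$. The last claim follows from \eqref{minimizer}.
\end{proof}

To locate the fixed point we quote the following result.

\begin{theorem}[{\cite[Theorem 4.1]{Fe}}]\label{blackbox}
Let $g:[0,1]^d\to[0,1]^d$ be a contraction in the maximum norm with factor $\lambda<1$, and let $\eta>0$. A point $x$ with $\|g(x)-x\|_\infty\le\eta$ can be found with polynomially many evaluations of $g$ and in polynomial time. Here the input size accounts for $d$, the binary lengths of $\lambda$ and $\eta$, and the cost of evaluating $g$.
\end{theorem}

\noindent We can now prove the main theorem.

\begin{theorem}\label{main}
Given any M-matrix $L$ and vectors $f,u\in\bZ^n$, the vector $z(L,f,u)$ can be computed in time polynomial in $s(L)$ and the size of the input. The same bound holds for the energy minimizer equivalent to $f$. If $L$ has non-negative row sums, the time is polynomial in the size of the input alone.
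\end{theorem}

\begin{proof}
Find the shortest script and apply Lemma~\ref{unfold}. This takes the allowed time, and leaves an instance with $s(L)$ states and non-negative row sums. We may therefore assume that $L$ has non-negative row sums, so that $s(L)=n$.

Let $G$ and $x$ be as in Theorem~\ref{fixed}. The map $\hat G=\max(G,-B\one)$ sends $[-B,B]^n$ to itself, and it is a contraction with factor $1-\varepsilon$. Its fixed point is $x$, since $x$ lies in this cube by Lemma~\ref{contract}. The numbers $B$ and $\varepsilon$ have polynomial size, and $\hat G$ can be evaluated exactly at a rational point in polynomial time.

Rescale the cube to $[0,1]^n$ and apply Theorem~\ref{blackbox} with $\eta=\varepsilon/(8B)$. Scaling back, we obtain $x'$ with $\|\hat G(x')-x'\|_\infty\le\varepsilon/4$. Then
\[
\|x'-x\|_\infty\le\frac{\varepsilon}{4}+(1-\varepsilon)\|x'-x\|_\infty ,
\]
so $\|x'-x\|_\infty\le1/4$. By Theorem~\ref{fixed}, $\|x'-z(L,f,u)\|_\infty<1/2$. Rounding $x'$ to the nearest integer vector gives $z(L,f,u)$, and \eqref{minimizer} gives the minimizer.
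\end{proof}

\section{Chip-firing in polynomial time}

In Section~\ref{sec:crit} we apply Theorem~\ref{main} to the dynamics of an M-matrix. In Section~\ref{sec:halt} we turn to graphs without a sink.

\subsection{Critical configurations and stabilization}\label{sec:crit}

We use the well-known least action principle; see for example \cite{gabe, GK, FL}. We recall its proof.

\begin{lemma}\label{lap}
Let $L$ be an integer Z-matrix with positive diagonal. Suppose $c-Lw\le D^L$ for an integer vector $w\ge0$. Then a legal sequence of firings from $c$ fires each state $i$ at most $w_i$ times.
\end{lemma}

\begin{proof}
If the firings made so far form a vector $v\le w$ with $v_i=w_i$, then $(c-Lv)_i\le(c-Lw)_i<L_{ii}$. So $i$ cannot fire next.
\end{proof}

\begin{corollary}\label{crit}
Let $L$ be an M-matrix. The following can be computed in time polynomial in $s(L)$ and the size of the input:
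\begin{enumerate}
\item the $z$-superstable and the critical configuration equivalent to a given $f$;
\item the stabilization of a given $f\ge0$, and the number of times each state fires.
\end{enumerate}
\end{corollary}

\begin{proof}
The $z$-superstable configuration is the minimizer. If $g$ is the minimizer equivalent to $D^L-f$, then $D^L-g$ is equivalent to $f$, and it is critical by Theorem~\ref{GK}.

For (2), note that $w=-z(L,D^L-f,0)$ is the least integer vector $w\ge0$ for which $f-Lw$ is stable. The firing vector of the stabilization is at most $w$ by Lemma~\ref{lap}, and at least $w$ by minimality.
\end{proof}

Part (1) includes the group law on critical configurations and its identity element. Theorem~\ref{main} also applies to the pairs $(L,M)$ of \cite{GK2} when the M-matrix $M$ is integral. There $f-Lz$ is valid exactly when $Mz\le\lfloor ML^{-1}f\rfloor$. Hence the superstable representative is $f-L\,z(M,\lfloor ML^{-1}f\rfloor)$.

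\subsection{Graph Laplacians and the halting problem}\label{sec:halt}

Let $\Delta$ be the transpose of the full Laplacian of a strongly connected directed multigraph without loops. Its kernel is spanned by a primitive integer vector $\pi\ge\one$ \cite{BL}. The sum of the coordinates of $\pi$ is the \emph{period length}. For Eulerian graphs, and so for undirected graphs, $\pi=\one$.

A configuration $c\ge0$ \emph{halts} if legal firings bring it to a stable configuration. By Lemma~\ref{lap}, this happens exactly when $c-\Delta w\le D^\Delta$ for some integer vector $w\ge0$. We may add multiples of $\pi$ to $w$, so the sign condition can be dropped:
\begin{equation}\label{haltcrit}
c\text{ halts}\iff \Delta z\le D^\Delta-c\ \text{ for some } z\in\bZ^n .
\end{equation}
Similarly, the dollar game of \cite{BN} is winnable from a divisor $h$ exactly when $\Delta z\le h$ has an integer solution. The matrix $\Delta$ is singular, but a perturbation removes this difficulty.

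\begin{lemma}\label{perturb}
Let $\Delta$ be an integer Z-matrix with $\Delta\pi=0$ for some integer vector $\pi\ge\one$, and let $h\in\bZ^n$. In polynomial time one can construct an M-matrix $L$ with $s(L)\le\sum_i\pi_i$ and a vector $f$, such that $\Delta z\le h$ has an integer solution if and only if $z(L,f)\ge0$.
\end{lemma}

\begin{proof}
Let $a\ge1$ bound the absolute values of the entries of $\Delta$ and $h$, and put $\beta=2n(na)^{2n+1}$. If there is an integer solution, adding a multiple of $\pi$ gives a non-negative one. With slack variables, this is a non-negative integer solution of $n$ equations in $2n$ unknowns. By Papadimitriou's bound \cite{Pap}, there is then a solution with $0\le z\le\beta\one$. Define
\[
L=(\beta+1)\Delta+I,\qquad f=(\beta+1)h+\beta\one .
\]
Since $L\pi=\pi$, the matrix $L$ is an M-matrix and $\pi$ is a script.

If $\Delta z\le h$ and $0\le z\le\beta\one$, then $Lz\le f$, so $z(L,f)\ge z\ge0$. Conversely, if $z=z(L,f)\ge0$, then $(\beta+1)(\Delta z-h)\le\beta\one-z\le\beta\one$. By integrality $\Delta z\le h$.
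\end{proof}

\begin{theorem}\label{halt}
Let edge multiplicities and numbers of chips be given in binary.
\begin{enumerate}
\item The halting problem on a strongly connected directed multigraph can be decided in time polynomial in the size of the input and the period length. On Eulerian multigraphs it can be decided in polynomial time.
\item On a connected undirected multigraph, the $q$-reduced divisor equivalent to a given divisor can be computed, and the dollar game decided, in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
The decision problems follow from \eqref{haltcrit}, Lemma~\ref{perturb} and Theorem~\ref{main}. Away from $q$, the $q$-reduced divisor is the $z$-superstable configuration for the Laplacian reduced at $q$ \cite{BS, GK}. That matrix has non-negative row sums, and the value at $q$ is determined by the degree.
\end{proof}

\section{Lower bounds}

We now show that Theorem~\ref{main} cannot avoid a power of $s(L)$, and that any proof of it must solve stochastic games. Theorem~\ref{blackbox} is not used from here on.

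\subsection{Long scripts}

The NP-hardness of finding minimizers for general M-matrices follows from \cite{FL} and Lemma~\ref{perturb}. The next result is quantitative. As in \cite{Best}, the hard problem is encoded in the residues of a single integer. We use powers of $4$ as moduli in order to keep the script short. Recall the exponential time hypothesis \cite{IP}: for some $\gamma>0$, 3-SAT with $N$ variables cannot be decided in time $2^{\gamma N}$ times a polynomial.

\begin{theorem}\label{eth}
Under the exponential time hypothesis, there is an $\eta>0$ such that no algorithm computes energy minimizers for all M-matrices in time $s(L)^\eta$ times a polynomial in the size of the input.
\end{theorem}

\begin{proof}
Consider clauses $C_1,\dots,C_m$ with three literals each, in variables $X_1,\dots,X_N$. Let $Q=4^N$. For a literal $\ell\in\{X_k,\neg X_k\}$ put $b_\ell=4^k$. Put $c_\ell=0$ if $\ell=X_k$, and $c_\ell=b_\ell/2$ otherwise. For an integer $y$, let $r_\ell(y)$ be the fractional part of $(y+c_\ell)/b_\ell$. Exactly one of the two literals of each variable has $r_\ell(y)<1/2$. Declaring these literals true associates an assignment to $y$.

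Take integer unknowns $y_1,\dots,y_m$, with $y_{m+1}=y_1$, and an unknown $w_\ell$ for each literal. Impose
\begin{align}
b_\ell w_\ell-y_1&\le c_\ell &&\text{for all }\ell,\label{sat1}\\
2Q(y_j-y_{j+1})+\sum_{\ell\in C_j}\frac{Q}{b_\ell}\,(y_j+c_\ell-b_\ell w_\ell)&\le\frac{3Q}{2}-1 &&\text{for all }j.\label{sat2}
\end{align}
This system has the form $\Delta z\le h$ for an integer Z-matrix $\Delta$ of polynomial size. The vector with $y_j=Q$ and $w_\ell=Q/b_\ell$ lies in the kernel of $\Delta$.

Suppose the system has a solution, and let $y_j$ be largest among $y_1,\dots,y_m$. By \eqref{sat1} the sum in \eqref{sat2} is non-negative, which forces $y_{j+1}=y_j$. Repeating the argument, all the $y_j$ have a common value $y$. By \eqref{sat1} again, $(y+c_\ell)/b_\ell-w_\ell\ge r_\ell(y)$. So $\sum_{\ell\in C_j}r_\ell(y)<3/2$ for all $j$, and every clause contains a true literal.

Conversely, take a satisfying assignment. Let $y=\sum_k d_k4^{k-1}$, where $d_k=0$ if $X_k$ is true and $d_k=2$ otherwise. The fractional part of $y/4^k$ lies in $[d_k/4,\ d_k/4+1/6)$. Hence $r_\ell(y)<1/6$ for true literals and $r_\ell(y)<2/3$ for false ones. Each clause therefore has $\sum_{\ell\in C_j}r_\ell(y)<3/2$. As $Qr_\ell(y)$ is an integer, $y_j=y$ and $w_\ell=\lfloor(y+c_\ell)/b_\ell\rfloor$ solve the system.

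Lemma~\ref{perturb} now reduces satisfiability to finding one minimizer, for a matrix with $s(L)\le(m+2N)4^N$. The theorem follows with $\eta=\gamma/2$.
\end{proof}

\subsection{Energy minimizers and stochastic games}

A \emph{simple stochastic game} \cite{Condon} has a vertex set $V$ consisting of two terminals $t_0,t_1$ and $N$ other vertices. Each non-terminal $v$ has two successors $v',v''$ and an operation $\op_v$, which is the maximum, the minimum or the average. Call a non-empty set $S$ of non-terminals a \emph{trap} if each of its maximum and minimum vertices has a successor in $S$, and each of its average vertices has both successors in $S$. The game is \emph{stopping} if it has no trap. In that case the equations
\[
\val_{t_0}=0,\qquad \val_{t_1}=1,\qquad \val_v=\op_v(\val_{v'},\val_{v''})
\]
have a unique solution, and it lies in $[0,1]^V$. To \emph{solve} the game is to decide whether $\val_{v_0}>1/2$ for a given non-terminal $v_0$. General games reduce to stopping games in polynomial time \cite{Condon}, so we consider only the latter.

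We first pass to integers. Let $R=4\cdot16^N$. A \emph{subsolution} is a vector $w\in\bZ^V$ with $w_{t_0}=0$, $w_{t_1}=R$, and $w_v\le\op_v(w_{v'},w_{v''})$ for all non-terminals $v$.

\begin{lemma}\label{intgame}
There is a greatest subsolution $w$, and its entries lie in $[0,R]$. Moreover, $\val_{v_0}>1/2$ if and only if $w_{v_0}>R/2$.
\end{lemma}

\begin{proof}
Every subsolution $w$ satisfies $w\le R\val$, since otherwise the vertices at which $w-R\val$ is largest would form a trap. Subsolutions are closed under maxima, and one of them vanishes on all non-terminals. This proves the first claim.

Since there is no trap, we can number the non-terminals by $r(v)\in\{1,\dots,N\}$, with $r=0$ on the terminals, in the following way. Both successors of a maximum or minimum vertex have smaller numbers, and at least one successor of an average vertex does. Let $h_v=4^N-4^{N-r(v)}$. At maximum and minimum vertices $h_v\ge\max(h_{v'},h_{v''})$. At average vertices
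\[
h_v-\tfrac12(h_{v'}+h_{v''})\ge\tfrac12\,4^{N-r(v)+1}-4^{N-r(v)}\ge1 .
\]
Hence $\lfloor R\val\rfloor-h$ is a subsolution. The greatest subsolution thus satisfies
\begin{equation}\label{approx}
R\val_v-4^N\le w_v\le R\val_v .
\end{equation}

At each maximum or minimum vertex, choose a successor of equal value. The equations for $\val$ become an $N\times N$ integer linear system, whose matrix has rows of $1$-norm at most $4$. The matrix is non-singular, because a vector in its kernel with a positive maximum would attain that maximum on a trap. By Cramer's rule and Hadamard's inequality, $\val_{v_0}$ has denominator at most $4^N$. So $\val_{v_0}>1/2$ implies $R\val_{v_0}\ge R/2+2\cdot4^N$. Together with \eqref{approx}, this proves the second claim.
\end{proof}

Dependence in a game goes in one direction, while an undirected edge acts on both of its ends. We break the symmetry with auxiliary vertices that hold spare chips. Kiss and T\'othm\'er\'esz \cite{KT} also imitate directed behavior on undirected graphs, for a different purpose.

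\begin{theorem}\label{hard}
Solving simple stochastic games reduces in polynomial time to each of the following problems on connected undirected multigraphs: computing an energy minimizer, deciding the dollar game, and deciding whether a configuration halts.
\end{theorem}

\begin{proof}
We may assume that $t_1$ is a successor of some vertex, as otherwise $\val_{v_0}=0$. Let $W=2R+4$. We build a graph containing $V$, with sink $q=t_0$. A \emph{port from $\alpha$ to $\beta$} is a new vertex joined to $\alpha$ by $W$ edges and to $\beta$ by one edge.
\begin{itemize}
\item Join $t_1$ to $q$ by one edge, and add a port from $v_0$ to $q$.
\item For each maximum or minimum vertex $v$, add a \emph{twin} $\bar v$ joined to $v$ by $W$ edges. For an average vertex put $\bar v=v$.
\item For each non-terminal $v$, add a port $p'_v$ from $v'$ to $v$ and a port $p''_v$ from $v''$ to $\bar v$.
\end{itemize}
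The graph is connected because the game is stopping. Let $L$ be its reduced Laplacian. Let $f$ equal $R+1$ on the ports, $R$ on $t_1$, $W$ on the maximum vertices, and $0$ on the other non-sink vertices.

Put $z_q=0$. For $v\in V$ write $P_v=W\sum_p(z_p-z_v)$, where the sum is over the ports from $v$. The system $Lz\le f$ reads
\begin{align}
R+1+W(z_\alpha-z_p)+z_\beta-z_p&\ge0 &&\text{($p$ a port from $\alpha$ to $\beta$)},\label{g1}\\
R-z_{t_1}+P_{t_1}&\ge0,\label{g2}\\
z_{p'_v}+z_{p''_v}-2z_v+P_v&\ge0 &&\text{($v$ average)},\label{g3}\\
f_v+W(z_{\bar v}-z_v)+z_{p'_v}-z_v+P_v&\ge0 &&\text{($v$ maximum or minimum)},\label{g4}\\
W(z_v-z_{\bar v})+z_{p''_v}-z_{\bar v}&\ge0 &&\text{($v$ maximum or minimum)}.\label{g5}
\end{align}
Let $w$ be the greatest subsolution. Define $\zeta$ by $\zeta_v=w_v$ on $V$, by $\zeta_p=w_\alpha$ on a port from $\alpha$, and on twins by
\[
\zeta_{\bar v}=\Big\lfloor\frac{Ww_v+w_{v''}}{W+1}\Big\rfloor=
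\begin{cases}
w_v&\text{if } w_{v''}\ge w_v,\\
w_v-1&\text{otherwise.}
\end{cases}
\]
We claim that $z(L,f)=\zeta$.

First we check that $\zeta$ is a solution. Its entries lie in $[-1,R]$ and all the $P_v$ vanish, so \eqref{g1}, \eqref{g2}, \eqref{g3} and \eqref{g5} hold. If $w_{v''}\ge w_v$, the left side of \eqref{g4} is $f_v+w_{v'}-w_v$, which is non-negative for both kinds of vertex. Otherwise $v$ is a maximum vertex with $w_{v'}\ge w_v$, and the left side is $w_{v'}-w_v\ge0$. Thus $z(L,f)\ge\zeta$.

Suppose $z(L,f)\ne\zeta$, and let $k+1\ge1$ be the largest entry of the difference. Since $L\one\ge0$, the vector $z(L,f)-k\one$ is a solution. Hence so is $z=\max(\zeta,\ z(L,f)-k\one)$. We have $\zeta\le z\le\zeta+\one$ and $z\ne\zeta$. In particular, any two entries of $z$ differ by at most $R+2$.

Now \eqref{g1} gives $W(z_p-z_\alpha)\le2R+3<W$, so $z_p\le z_\alpha$ for every port. It follows that every $P_v$ is non-positive. Then \eqref{g2} gives $z_{t_1}=R$, and \eqref{g3} gives $2z_v\le z_{v'}+z_{v''}$ at average vertices. At maximum and minimum vertices, \eqref{g4} and \eqref{g5} give
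\[
W(z_v-z_{\bar v})\le f_v+z_{v'}-z_v,\qquad W(z_{\bar v}-z_v)\le z_{v''}-z_{\bar v}.
\]
At a minimum vertex $f_v=0$, and both right sides are less than $W$. So $z_{\bar v}=z_v$, and then $z_v\le\min(z_{v'},z_{v''})$. At a maximum vertex $f_v=W$. If $z_{\bar v}<z_v$, the first inequality gives $z_v\le z_{v'}$. If not, the second gives $z_v\le z_{\bar v}\le z_{v''}$.

The restriction of $z$ to $V$ is therefore a subsolution, and so it equals $w$. It follows that $z\le\zeta$ on the ports, and then on the twins by \eqref{g5}. This contradicts $z\ne\zeta$ and proves the claim. By Lemma~\ref{intgame}, the minimizer equivalent to $f$ solves the game.

Next extend $f$ to a divisor by $f_q=-3R/2-1$. Every firing vector can be normalized to have $z_q=0$. The number of chips at $q$ is then a non-decreasing function of $z$, and at $z=\zeta$ it equals $f_q+R+w_{v_0}$. So the dollar game is winnable from $f$ if and only if $w_{v_0}>R/2$.

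Finally, let $\Delta$ be the full Laplacian. At every vertex $f$ is less than the degree; at $t_1$ this uses our initial assumption. Hence $c=D^\Delta-f$ is non-negative. By \eqref{haltcrit}, $c$ halts if and only if the dollar game is winnable from $f$.
\end{proof}

\section{Appendix}

Here we prove the converse of Theorem~\ref{hard}. It shows that any polynomial algorithm for simple stochastic games can replace Theorem~\ref{blackbox} in this paper. The map of Theorem~\ref{fixed} involves exponentially many steps of each staircase, so we insert steps only as they are met. This idea, and the way of counting rounds, are adapted from the period refinement of Fan and Kim \cite{FK}.

\begin{lemma}\label{togame}
Suppose that the sets $K_{ij}$ are finite and given as lists. Then the fixed point of $G$ can be computed exactly in polynomial time, given an oracle that solves simple stochastic games.
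\end{lemma}

\begin{proof}
The function $\max\{k,\ k+1+\kappa(t-k-1)\}$ is at most $t$ on $[k,k+1]$ and at least $t$ elsewhere. So $\rho_K$ is the minimum of $t$ and of these functions for $k\in K$. With $\theta=1-1/\kappa$ this gives
\[
\psi_{ij}(x_i,x_j)=\min\Big\{\theta x_i+(1-\theta)x_j,\ \min_{k\in K_{ij}}\max\big\{x_i+k/\kappa,\ x_j-\theta(k+1)\big\}\Big\}.
\]
Substitute this in \eqref{convex}, and move the factor $1-\varepsilon$ and all additive constants of $G$ inward. Each coordinate of $G$ becomes a formula of polynomial size in minima, maxima and convex combinations. Its innermost terms are constants or have the form
\[
(1-\varepsilon)\big(\mu x_i+(1-\mu)x_j\big)+\varepsilon c,\qquad \mu\in\{0,\theta,1\},
\]
with $c$ a rational number of polynomial size. Such a term is a convex combination of $x_i$, $x_j$ and the constant $c$.

An increasing affine change of scale commutes with all three operations. Choose one that brings every constant, including $x_0$, into $[0,1]$. Each constant is then a convex combination of the two terminal values. Create a vertex for each operation and each constant, and identify $x_i$ with the outermost operation of $G_i$. The result is a game with rational transition probabilities. It is stopping, because every cycle passes through an innermost term, which leads to a constant with probability at least $\varepsilon$. Its values give the rescaled fixed point.

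Rational probabilities can be simulated by averages with a polynomial increase in size \cite{ZP}. Computing exact values reduces in polynomial time to the decision problem, by the standard binary search; see also \cite{AM}.
\end{proof}

\begin{theorem}\label{equiv}
With all numbers in binary, the following problems are equivalent under polynomial-time Turing reductions:
\begin{enumerate}
\item solving simple stochastic games;
\item computing energy minimizers for M-matrices with non-negative row sums;
\item computing reduced divisors on undirected multigraphs;
\item the halting problem on Eulerian multigraphs;
\item the halting problem on undirected multigraphs.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{hard} reduces (1) to (3) and to (5). These are special cases of (2) and (4) respectively. Lemma~\ref{perturb} with $\pi=\one$ reduces (4) to (2). It remains to reduce (2) to (1). More generally, we compute $z^*=z(L,f,u)$ with an oracle for (1).

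Start with every $K_{ij}$ empty. In each round, compute the fixed point $x$ of $G$ by Lemma~\ref{togame}. We have $\lfloor x\rfloor\ge z^*$ by Lemma~\ref{contract}. So if $\lfloor x\rfloor\in F(L,f,u)$, then $\lfloor x\rfloor=z^*$ and we stop. Otherwise, add $\lfloor x_j-x_i\rfloor$ to $K_{ij}$ for every pair with $a_{ij}>0$, and begin a new round.

In a round that does not stop, some coordinate of $x-z^*$ is at least $1$. By Lemma~\ref{gap}, some set $K_{ij}$ then receives one of the two numbers $k_{ij}-1$ and $k_{ij}$ for the first time. These numbers depend only on $z^*$, and there are at most $n^2$ pairs. Hence there are at most $2n^2+1$ rounds. Throughout, each $K_{ij}$ has at most $2n^2$ elements, all of absolute value at most $2B$. Every round therefore takes polynomial time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} D.~Andersson and P.~B. Miltersen, \emph{The complexity of solving stochastic games on graphs}, ISAAC 2009, Lecture Notes in Comput. Sci. 5878, 112--121.

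\bibitem{BN} M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. 215 (2007), 766--788.

\bibitem{BS} M.~Baker and F.~Shokrieh, \emph{Chip-firing games, potential theory on graphs, and spanning trees}, J. Combin. Theory Ser. A 120 (2013), 164--182.

\bibitem{Benton} Z.~Benton, J.~Kwak, S.~Oh, M.~Torres and M.~Xie, \emph{On $z$-superstable and critical configurations of chip-firing pairs}, arXiv:2412.02679.

\bibitem{Best} E.~Best, R.~Devillers, P.~Jan\v{c}ar and M.~O\v{s}\v{t}\'adal, \emph{Complexity of liveness in ring Petri nets and of halting in chip-firing on simple digraphs}, arXiv:2610.23523.

\bibitem{BL} A.~Bj\"orner and L.~Lov\'asz, \emph{Chip-firing games on directed graphs}, J. Algebraic Combin. 1 (1992), 305--328.

\bibitem{BLS} A.~Bj\"orner, L.~Lov\'asz and P.~W. Shor, \emph{Chip-firing games on graphs}, European J. Combin. 12 (1991), 283--291.

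\bibitem{Condon} A.~Condon, \emph{The complexity of stochastic games}, Inform. and Comput. 96 (1992), 203--224.

\bibitem{CV} R.~W. Cottle and A.~F. Veinott, Jr., \emph{Polyhedral sets having a least element}, Math. Programming 3 (1972), 238--249.

\bibitem{Dhar} D.~Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. 64 (1990), 1613--1616.

\bibitem{FK} C.~Fan and J.~Kim, \emph{A polynomial-time algorithm for ARRIVAL}, arXiv:2611.33785.

\bibitem{FL} M.~Farrell and L.~Levine, \emph{CoEulerian graphs}, Proc. Amer. Math. Soc. 144 (2016), 2847--2860.

\bibitem{Fe} J.~Fearnley, \emph{How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time}, arXiv:2612.02217.

\bibitem{gabe} A.~Gabrielov, \emph{Asymmetric abelian avalanches and sandpiles}, preprint, MSI, Cornell University.

\bibitem{GK} J.~Guzm\'an and C.~Klivans, \emph{Chip-firing and energy minimization on M-matrices}, J. Combin. Theory Ser. A 132 (2015), 14--31; arXiv:1403.1635.

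\bibitem{GK2} J.~Guzm\'an and C.~Klivans, \emph{Chip firing on general invertible matrices}, SIAM J. Discrete Math. 30 (2016), 1115--1127.

\bibitem{Has} S.~Haslebacher, \emph{ARRIVAL: recursive framework \& $\ell_1$-contraction}, ICALP 2025.

\bibitem{HKT} B.~Hujter, V.~Kiss and L.~T\'othm\'er\'esz, \emph{On the complexity of the chip-firing reachability problem}, Proc. Amer. Math. Soc. 145 (2017); numbering as in arXiv:1507.03209.

\bibitem{IP} R.~Impagliazzo and R.~Paturi, \emph{On the complexity of $k$-SAT}, J. Comput. System Sci. 62 (2001), 367--375.

\bibitem{KT} V.~Kiss and L.~T\'othm\'er\'esz, \emph{Chip-firing games on Eulerian digraphs and NP-hardness of computing the rank of a divisor on a graph}, Discrete Appl. Math. 193 (2015), 48--56.

\bibitem{Pap} C.~H. Papadimitriou, \emph{On the complexity of integer programming}, J. ACM 28 (1981), 765--768.

\bibitem{SF} A.~Soleymani and G.~Farina, \emph{A quasipolynomial algorithm for $\ell_\infty$ contractions}, arXiv:2610.30122.

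\bibitem{Speer} E.~R. Speer, \emph{Asymmetric abelian sandpile models}, J. Statist. Phys. 71 (1993), 61--74.

\bibitem{SB} S.~Sriram and S.~S. Bhattacharyya, \emph{Embedded Multiprocessors: Scheduling and Synchronization}, Marcel Dekker, 2000.

\bibitem{Tardos} G.~Tardos, \emph{Polynomial bound for a chip firing game on graphs}, SIAM J. Discrete Math. 1 (1988), 397--398.

\bibitem{ZP} U.~Zwick and M.~Paterson, \emph{The complexity of mean payoff games on graphs}, Theoret. Comput. Sci. 158 (1996), 343--359.

\end{thebibliography}

\end{document}
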